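\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\nabla\wedge}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Amp}{\mathcal{G}}

\begin{document}

\begin{center}
{\Large\bf Axionic Pumping, Back Reaction,\\[3mm]
and the Final State of Primeval Magnetic Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the nonlinear Maxwell--axion equations in a periodic Ohmic conductor, for data of finite energy with no symmetry or smallness assumed. We construct global weak solutions and classify their final states. Either every magnetic mode decays, or the axion velocity locks to an eigenvalue of the curl and a force-free field remains. A non-constant periodic axion potential always enforces decay. In a good conductor, the amplification of the field is fixed, up to an explicit error, by the displacement of the mean axion field. If there is no potential and the chiral charge exceeds a sharp threshold, every seed whose longest mode is larger than a constant times the resistivity ends on the largest available scale, with a strength that we determine exactly.
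\end{abstract}

\section{Introduction}

The purpose of this paper is to find out what becomes of a magnetic field that is pumped by an axion. Fr\"ohlich and Pedrini \cite{FP} observed that a spatially constant axion field, $\varphi$, rotating with mean velocity $\mu$, makes helical magnetic modes of small wave number grow exponentially; see also \cite{JS}. They proposed this as a source of primeval magnetic fields, and they expected the instability to survive slow spatial variations of $\varphi$. Their argument is linear. It does not say how strong the field becomes, on which scale it ends up, or whether it lasts.

Much has since been learnt from a \textit{homogeneous model}, in which the field reacts back on a space-independent $\mu$. This model exhibits an inverse cascade \cite{BFR1,TVV,HKY,XQW}. Hirono, Kharzeev and Yin \cite{HKY} argued, by minimizing the energy, that the cascade ends in the lowest force-free mode if the total chiral charge exceeds a threshold; a related argument for rotating axions appears in \cite{CDH}. Recent studies of the back reaction still keep the axion homogeneous \cite{KZ,DB}, although its source, $E\cdot B$, is not. Inhomogeneities have been examined in a preliminary analysis \cite{BFR2} and in simulations of related models \cite{BU,GRSV,SRB}. In \cite{GRSV} they were found to slow the cascade considerably unless diffusion removes them. We know of no proof of saturation, or of the cascade, for the full field equations.

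We give such proofs for a periodic box of side $L=2\pi/k$. We begin by recalling the equations and the chiral charge $Q=\mu+H/2$, where $H$ is the mean magnetic helicity density, and we construct global weak solutions (statement (I)). We then classify their final states, for every conductivity $\sigma>0$ (statement (II)). Without a potential, arbitrarily weak seeds can produce a permanent field whose strength does not tend to zero with the seed. With a non-constant periodic potential, which is the situation envisaged in \cite{FP}, every magnetic mode eventually decays.

Next, we turn to good conductors. We show that the component of the vector potential on which the curl has the eigenvalue $\lambda$ obeys the \textit{pump law}
\begin{equation}\label{pumplaw}
A_\lambda(t)\approx
\exp\Big(\frac{\lambda\,\delta\varphi(t)-\lambda^2t}{\sigma}\Big)A_\lambda(0)\quad,
\end{equation}
where $\delta\varphi(t)$ is the displacement of the spatial mean of $\varphi$. For times of order $\sigma$ the error is $O(L\sigma^{-2/3})$. The fluctuations of $\varphi$ need be neither small nor slowly varying. This also yields a derivation of the homogeneous model (statement (III)).

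Our main result, statement (IV), is valid for all times. Suppose that there is no potential, that $Q>k$, that $\sigma$ is large compared with $L^3$, and that the seed $A_k(0)$ is large compared with $L^3/\sigma$. Then, for \textit{every} weak solution, all magnetic modes except the lowest die out, and
\begin{equation}\label{final}
\mu(t)\to k\quad,\qquad H(t)\to2(Q-k)\quad,\qquad \av{|B_k(t)|^2}\to2k(Q-k)\quad.
\end{equation}
The threshold $Q>k$ and the power $1/\sigma$ in the condition on the seed are both sharp. If a weak potential is present, the field survives at least as long as $Q$ stays a fixed distance above the threshold.

\section{Brief Review of Axion Electrodynamics in a Conductor}
\label{sec:review}

We consider the field equations of \cite{FP} in flat space-time, with the signs chosen so that the Ohmic current dissipates energy. After the coupling constants have been absorbed into the fields, they read
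\begin{align}
\dot B&=-\curl E\quad,\qquad \nabla\cdot B=0\quad,\label{faraday}\\
\curl B&=\dot E+\sigma E+\dot\varphi B+\nabla\varphi\wedge E\quad,\label{ampere}\\
\ddot\varphi-\Delta\varphi+U'(\varphi)&=E\cdot B\quad.\label{axion}
\end{align}
Here $\sigma>0$, and $U\ge0$ is a periodic function of class $C^2$; a constant potential is taken to be $0$. We set $\epsilon=\max|U'|$. Gauss' law defines the charge density of the plasma, $\nabla\cdot E+\nabla\varphi\cdot B$, whose continuity equation follows from (\ref{ampere}).

Space is the torus $(\mathbf R/L\mathbf Z)^3$, and $k=2\pi/L$. Spatial averages are denoted by $\av{\cdot}$, and we put $\|f\|_p=\av{|f|^p}^{1/p}$ and $\|f\|=\|f\|_2$. There is no net magnetic flux, $\av B=0$. Let $\Pi$ be the orthogonal projection onto divergence-free fields of mean zero. On its range the curl is self-adjoint, with eigenvalues
\[
\Lambda=\{\pm k|n|:\ 0\ne n\in\mathbf Z^3\}=\{\pm k,\pm\sqrt2\,k,\dots\}\quad.
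\]
The eigenspaces, which we call \textit{shells}, are finite-dimensional and consist of trigonometric polynomials. The component of a vector field $W$ in the shell $\lambda$ is denoted by $W_\lambda$. We fix the vector potential by $B=\curl A$, $A=\Pi A$, so that $\dot A=-\Pi E$. Finally,
\[
\psi=\varphi-\av\varphi,\quad \mu=\av{\dot\varphi},\quad
H=\av{A\cdot B}=\sum_\lambda\lambda\|A_\lambda\|^2,\quad Q=\mu+\tfrac12H\quad,
\]
and the mean energy density is
\[
\En=\tfrac12\big(\|\dot\varphi\|^2+\|\nabla\varphi\|^2+\|E\|^2+\|B\|^2\big)+\av{U(\varphi)}\quad.
\]

By a \textit{solution} we mean a weakly continuous curve $(\varphi,\dot\varphi,E,B)$ in $H^1\times L^2\times L^2\times L^2$, defined for $t\ge0$, that satisfies (\ref{faraday})--(\ref{axion}) in the sense of distributions and obeys
\begin{equation}\label{energy}
\En(t)+\sigma\int_0^t\|E\|^2\,dt'\le\En(0)\qquad\text{for all }t\ge0\quad.
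\end{equation}
The quadratic terms in the equations are then bounded in $L^1$. Smooth solutions satisfy (\ref{energy}) with equality.

Because of Faraday's law, the quadratic terms are total derivatives:
\begin{align}
\dot\varphi B+\nabla\varphi\wedge E&=\partial_t(\varphi B)+\curl(\varphi E)
=\mu B+\partial_t(\psi B)+\curl(\psi E)\quad,\label{id1}\\
2E\cdot B&=-\partial_t(A\cdot B)+\nabla\cdot\big(A\wedge(2E-\Pi E)\big)\quad.\label{id2}
\end{align}
For smooth fields these follow from the Leibniz rule and $\curl(2E-\Pi E)=-\dot B$. They remain true at finite energy. To see this, mollify $\varphi$ in (\ref{id1}), and mollify $A$, $E$ and $B$ in (\ref{id2}), which preserves the linear relations between them. All products then converge locally in $L^1$. Averaging (\ref{axion}) and (\ref{id2}) over space, we find that $\mu$ and $H$ are Lipschitz in time, and that
\begin{equation}\label{charge}
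\dot Q=-\av{U'(\varphi)}\quad,\qquad |\dot Q|\le\epsilon\quad.
\end{equation}
In particular, $Q$ is conserved if $U=0$.

Eqs.\ (\ref{id1}) and (\ref{id2}) imply a \textit{compactness property}, which is an instance of compensated compactness \cite{Mu}; for a similar use of the vector potential see \cite{FL}. Consider a sequence of weakly continuous fields that satisfy (\ref{faraday})--(\ref{axion}) for $t\ge0$, with uniformly bounded energies and with $\av{\varphi(0)}$ bounded. By the equations, each Fourier coefficient of $\varphi,\dot\varphi,E,B$ is Lipschitz in time, uniformly along the sequence. On a subsequence, all these coefficients converge locally uniformly. Hence the fields converge weakly at every time, to a weakly continuous limit. Since $\varphi$ and $A$ are bounded in $H^1$ on bounded time intervals, they converge \textit{strongly} in $L^2$, locally uniformly in time. Each product in $\partial_t(\varphi B)+\curl(\varphi E)$ and on the right side of (\ref{id2}) contains one of these two fields, and $U'$ is Lipschitz. Thus \textit{the limit satisfies (\ref{faraday})--(\ref{axion}), and $\mu$, $H$ and $\av{U(\varphi)}$ converge at every time}. A first consequence is the following.

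\medskip\noindent
\textbf{(I)} \textit{All initial data of finite energy with $B=\Pi B$ give rise to a solution.}
\medskip

Indeed, following Hopf \cite{Ho}, project the data and the equations onto wave vectors of length at most $N$. This gives ordinary differential equations for which (\ref{faraday}) holds exactly and $\dot\En=-\sigma\|E\|^2$. Their solutions are therefore global. The compactness argument applies as $N\to\infty$, because the projection eventually acts trivially on any given plane wave used as a test function. The initial energies converge to $\En(0)$, and (\ref{energy}) follows from the weak lower semicontinuity of norms.

We do not claim that solutions are unique. Everything below holds for each of them.

\section{Final States of the Pump\\ and the Axion Potential}
\label{sec:final}

In this section $\sigma>0$ is arbitrary. We write $\rightharpoonup$ for weak convergence in $L^2$, which here amounts to convergence of every Fourier coefficient.

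\medskip\noindent
\textbf{(II)} \textit{For every solution, $E(t)\rightharpoonup0$ as $t\to\infty$. If $U$ is not constant, then $B(t)\rightharpoonup0$ and $H(t)\to0$. If $U=0$, then $\mu(t)$ has a limit $\mu_\infty$, which satisfies
\begin{equation}\label{gap}
(Q-\mu_\infty)^2\ge Q^2-2\En(0)\quad,
\end{equation}
and exactly one of the following occurs:}
\begin{itemize}
\item[(i)] \textit{$\mu_\infty=Q$ and $B(t)\rightharpoonup0$;}
\item[(ii)] \textit{$\mu_\infty$ is an eigenvalue $\lambda\in\Lambda$ strictly between $0$ and $Q$, and}
\[
\|A(t)-A_\lambda(t)\|\to0\quad,\qquad\|B_\lambda(t)\|^2\to2\lambda(Q-\lambda)\quad,\qquad\|\psi(t)\|\to0\quad.
\]
\end{itemize}

To prove this we use the idea of LaSalle's invariance principle in the weak topology, cf.\ \cite{Ba}. Let $t_n\to\infty$. Translate the solution by $t_n$ in time, and subtract from $\varphi$ a multiple of a period of $U$, so that its initial mean stays bounded. By the compactness property, a subsequence converges to fields $\varphi^*,E^*,B^*$ that satisfy the field equations and have energy at most $\En(0)$. Since $\int_{t_n}^\infty\|E\|^2dt\to0$, we have $E^*=0$. Hence $B^*$ is independent of time, and
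\begin{equation}\label{static}
\curl B^*=\dot\varphi^*(t)\,B^*\qquad\text{for all }t\ge0\quad.
\end{equation}

Suppose that $B^*\ne0$. Averaging (\ref{static}) over $[0,T]$ gives
\[
\curl B^*=\frac{\varphi^*(T)-\varphi^*(0)}{T}\,B^*\quad.
\]
The mean of the fraction is bounded. Its fluctuating part tends to zero in $L^2$ as $T\to\infty$, because $\|\psi^*\|\le\|\nabla\varphi^*\|/k$. Along a sequence of times $T$, the fraction therefore converges in $L^2$ to a constant $\lambda$, and $\curl B^*=\lambda B^*$. Thus $\lambda\in\Lambda$, and $B^*$ is a non-zero trigonometric polynomial. It vanishes only on a set of measure zero, so (\ref{static}) forces $\dot\varphi^*\equiv\lambda$. Writing $\varphi^*=\lambda t+\chi(x)$, we obtain from (\ref{axion}) that
\[
\Delta\chi=U'(\chi+\lambda t)\qquad\text{for all }t\ge0\quad.
\]
Since $\lambda\ne0$, the right side is periodic in $t$ with mean zero. Hence $\Delta\chi=0$, the function $\chi$ is constant, and $U'\equiv0$.

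If $U$ is not constant, every limit must therefore have $B^*=0$, and the assertion follows. Now let $U=0$. Then $Q$ is conserved and is inherited by the limit. If $B^*=0$, the limit has $\mu^*=Q$. Otherwise it has $\mu^*=\lambda$, $\psi^*=0$ and
\[
0<\|B^*\|^2=\lambda H^*=2\lambda(Q-\lambda)\quad,
\]
so that $\lambda$ lies strictly between $0$ and $Q$. The limit points of the bounded continuous function $\mu(t)$ form an interval, and we have just seen that they lie in a finite set. Hence $\mu(t)$ converges. All limits are then of the same type, with the same $\lambda$, and (i) or (ii) follows from the strong convergence of $A$ and $\psi$. In both cases,
\[
2\En(0)\ge\mu_\infty^2+\|B^*\|^2=\mu_\infty^2+2\mu_\infty(Q-\mu_\infty)=Q^2-(Q-\mu_\infty)^2\quad.
\]
This is (\ref{gap}), and (II) is proved.

We see that no permanent field is possible if $|Q|\le k$. On the other hand, let $U=0$, and suppose that the initial data satisfy
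\begin{equation}\label{cone}
\mu>0\quad,\qquad\mu H>\|B\|^2+\|E\|^2+\|\dot\psi\|^2+\|\nabla\psi\|^2\quad.
\end{equation}
Then $Q>\mu(0)$ and $Q^2-2\En(0)>H(0)^2/4=(Q-\mu(0))^2$. Since $\mu_\infty\le Q$, eq.\ (\ref{gap}) shows that \textit{case (ii) occurs, with $0<\lambda<\mu(0)$}. The final value of $\|B_\lambda\|^2$ then exceeds $2\lambda(\mu(0)-\lambda)$, and only finitely many $\lambda$ are possible. Condition (\ref{cone}) is open. It holds for a uniformly rotating axion with $E=0$ and a non-zero seed, however weak, in the shells $0<\lambda<\mu(0)$. Thus, for $U=0$, the instability of \cite{FP} is a nonlinear instability at every conductivity, and it leaves a permanent field.

Condition (\ref{cone}) requires the axion fluctuations to be small compared with the seed, and it does not identify $\lambda$. We shall remove both restrictions for good conductors.

\section{Good Conductors and a Pump Law\\ for Inhomogeneous Axions}
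\label{sec:pump}

The field equations keep their form under a change of the unit of length, with $E$, $B$, $\sigma$, $k$ and $\sqrt\En$ scaling as inverse lengths. From now on the unit is chosen so that
\begin{equation}\label{units}
2\En(0)\le1\quad,\qquad k\le1\quad.
\end{equation}
This is no restriction on the data. We regard all fields as functions of the \textit{slow time} $\tau=t/\sigma$. By (\ref{energy}),
\begin{equation}\label{bounds}
|\mu|,\ \|\nabla\psi\|,\ \|E\|,\ \|B\|\le1\quad,\qquad
\int_0^\infty\|E\|^2\,d\tau\le\frac1{2\sigma^2}\quad.
\end{equation}
The letters $C,C_0,C_1,\dots$ denote absolute constants.

We insert (\ref{id1}) into (\ref{ampere}) and project onto a shell. With
\[
R=E+\psi B,\quad S=\curl(\psi E),\quad
Y_\lambda=A_\lambda-\sigma^{-1}R_\lambda,\quad\gamma_\lambda=\lambda(\mu-\lambda)\quad,
\]
and $\partial_\tau A_\lambda=-\sigma E_\lambda$, the result is the exact equation
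\begin{equation}\label{mode}
\partial_\tau Y_\lambda=\gamma_\lambda Y_\lambda+\sigma^{-1}\gamma_\lambda R_\lambda+S_\lambda\quad.
\end{equation}
Its right side is continuous in time, since $\psi$ is strongly and $E,B$ are weakly continuous in $L^2$. The axion fluctuations enter (\ref{mode}) only together with a factor $1/\sigma$ or a factor $E$, and $E$ is small by (\ref{bounds}). This is why they need not be small themselves.

We define
\[
m(\tau)=\int_0^\tau\mu\,du=\frac{\delta\varphi}{\sigma}\quad,\qquad
G_\lambda(\tau,u)=e^{\lambda(m(\tau)-m(u))-\lambda^2(\tau-u)}\quad,
\]
and let $G(\tau,u)$ be the operator that multiplies the shell $\lambda$ by $G_\lambda(\tau,u)$. Integrating (\ref{mode}) from $s$ to $\tau$, we find that
\begin{align}
A_\lambda(\tau)-G_\lambda(\tau,s)A_\lambda(s)
={}&\sigma^{-1}\big[R_\lambda(\tau)-G_\lambda(\tau,s)R_\lambda(s)\big]\nonumber\\
&+\int_s^\tau G_\lambda(\tau,u)\big[\sigma^{-1}\gamma_\lambda R_\lambda+S_\lambda\big](u)\,du\quad.\label{duhamel}
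\end{align}

To estimate the right side, let $K\ge k$, and let $P$ project onto some set of shells with $|\lambda|\le K$. A field $w$ in the range of $P$ is a sum of $N\le C(K/k)^3$ plane waves. Hence $\|w\|_\infty\le N^{1/2}\|w\|$ and $\|w\|_3\le N^{1/6}\|w\|$. By duality, $\|Pf\|\le N^{1/6}\|f\|_{3/2}$. We combine this with $\|\psi W\|_{3/2}\le\|\psi\|_6\|W\|$ and with the Sobolev inequality $\|\psi\|_6\le Ck^{-1}\|\nabla\psi\|$. Setting $\rho(K)=k^{-3/2}K^{1/2}\ge1$, we obtain
\begin{equation}\label{RS}
\|PR\|\le C\rho(K)\quad,\qquad\|PS\|\le CK\rho(K)\|E\|\quad.
\end{equation}
Suppose that $G_\lambda(\tau,u)\le h(\tau-u)$ for these shells and for $s\le u\le\tau$. Since $|\gamma_\lambda|\le K(1+K)$, eqs.\ (\ref{bounds}), (\ref{duhamel}), (\ref{RS}) and the Schwarz inequality give our basic estimate,
\begin{equation}\label{basic}
\big\|P\big(A(\tau)-G(\tau,s)A(s)\big)\big\|
\le\frac{C\rho(K)}{\sigma}\Big[\sup h+K(1+K)\!\int\! h+K\Big(\!\int\! h^2\Big)^{1/2}\Big],
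\end{equation}
where the supremum and the integrals are taken over $[0,\tau-s]$.

Errors are amplified along with the field. We therefore introduce the largest amplification factor up to the slow time $T$,
\[
\Amp_T[m]=\sup\{G_\lambda(\tau,u):\ \lambda\in\Lambda,\ 0\le u\le\tau\le T\}\quad.
\]
Since $|\mu|\le1$, we have $G_\lambda(\tau,u)\le e^{(|\lambda|-\lambda^2)(\tau-u)}$, and so $1\le\Amp_T[m]\le e^{T/4}$.

We also wish to compare the solution with that of the homogeneous model,
\begin{equation}\label{hom}
\partial_\tau A^0_\lambda=\lambda(\mu^0-\lambda)A^0_\lambda\quad,\qquad
\mu^0+\tfrac12H(A^0)=Q(0)\quad,\qquad A^0(0)=A(0)\quad.
\end{equation}
As in \cite{TVV,HKY}, this reduces to a scalar equation. Put
\[
A[\tau,z]=\sum_\lambda e^{\lambda z-\lambda^2\tau}A_\lambda(0)\quad,\qquad
F(\tau,z)=Q(0)-\tfrac12H(A[\tau,z])\quad.
\]
Then $A^0=A[\tau,m^0]$, where $\partial_\tau m^0=\mu^0=F(\tau,m^0)$ and $m^0(0)=0$. We note that
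\begin{equation}\label{monotone}
\partial_zA[\tau,z]=\curl A[\tau,z]\quad,\qquad\partial_zF=-\|\curl A[\tau,z]\|^2\le0\quad.
\end{equation}
On the cone $|z|\le2\tau$, the function $F$ is continuous and $|\partial_zF|\le e^{2\tau}$. Since $|F(0,0)|=|\mu(0)|\le1$, there is a unique local solution in this cone. With $B^0=\curl A^0$, it satisfies
\[
\partial_\tau\big[(\mu^0)^2+\|B^0\|^2\big]=-2\sum_\lambda\lambda^2(\mu^0-\lambda)^2\|A^0_\lambda\|^2\le0
\qquad(\tau>0)\quad.
\]
Hence $|\mu^0|\le1$ and $\|B^0\|\le1$. The solution stays in the cone $|z|\le\tau$ and is global.

\medskip\noindent
\textbf{(III)} \textit{Assume (\ref{units}) and $\eta:=k^{-1}\sigma^{-2/3}\le\frac12$. For every potential, every solution and $0\le\tau\le T$,
\begin{equation}\label{law}
\|A(\tau)-G(\tau,0)A(0)\|\le C(1+T)\,\Amp_T[m]\,\eta\quad.
\end{equation}
Moreover,
\begin{equation}\label{compare}
\|A(\tau)-A^0(\tau)\|+|\mu(\tau)-\mu^0(\tau)|\le C_1(1+T)^2\big(\Amp_T[m^0]\,\eta+\epsilon\sigma\big)\quad,
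\end{equation}
provided that the right side of (\ref{compare}) is at most $1$.}
\medskip

To derive (\ref{law}), we apply (\ref{basic}) with $s=0$. For the shells $|\lambda|\le2$ we take $h=\Amp_T[m]$, and the square bracket is at most $C(1+T)\Amp_T[m]$. For the blocks $K/2<|\lambda|\le K$, $K=4,8,\dots$, we take $h(v)=e^{-K^2v/8}$, and the bracket is at most $C$. We sum up to the first $K\ge1/\eta$. The sum is geometric, and $\rho(1/\eta)/\sigma=\eta$, so these shells obey the bound (\ref{law}). On the remaining shells $G_\lambda\le1$, and $\|B\|\le1$ shows that they contribute at most $2\eta$.

To derive (\ref{compare}), let $[0,T_1]$ be the largest initial part of $[0,T]$ on which $|m-m^0|\le1$. For $|\lambda|\ge1$ all amplification factors are at most $1$. For $|\lambda|<1$, changing $z$ by at most $1$ changes $e^{\lambda z}$ by a factor of at most $e$. Hence
\[
\Amp_{T_1}[m]\le e^2\Amp_T[m^0]\quad,\qquad\|\curl A[\tau,z]\|\le e+1<4\quad,
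\]
for $\tau\le T_1$ and all $z$ between $m(\tau)$ and $m^0(\tau)$. Let $\tilde A=A[\tau,m(\tau)]=G(\tau,0)A(0)$. We have
\[
H(A)-H(\tilde A)=\av{(A-\tilde A)\cdot\curl(A+\tilde A)}\quad.
\]
Together with (\ref{charge}) and (\ref{law}), this shows that, on $[0,T_1]$,
\[
\partial_\tau m=F(\tau,m)+r\quad,\qquad|r|\le C(1+T)\Amp_T[m^0]\,\eta+\epsilon\sigma T\quad.
\]
Since $F$ is non-increasing in $z$, it follows that $|m-m^0|\le T\sup|r|$. If $C_1$ is large enough, this is at most $\frac12$, and hence $T_1=T$. By (\ref{monotone}),
\[
|\mu-\mu^0|\le16|m-m^0|+|r|\quad,\qquad\|A-A^0\|\le\|A-\tilde A\|+4|m-m^0|\quad,
\]
which completes the proof of (III).

Inequality (\ref{law}) is the precise form of the pump law (\ref{pumplaw}). Whenever the mean axion field advances at an average rate $\nu>0$, the shells $0<\lambda<\nu$ grow at the rate $\lambda(\nu-\lambda)/\sigma$, whatever the spatial profile of $\varphi$. For seeds larger than the error term, this confirms the expectation of \cite{FP} in a good conductor. The constants do not depend on $L$, so that, for fixed $T$, one may let $L\to\infty$ with $L=o(\sigma^{2/3})$.

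The bound $\Amp_T\le e^{T/4}$ is often far from the truth. Suppose that $\mu(0)\ge k$, that the seed lies in the shells $0<\lambda\le\mu(0)$, and that $\|B_\lambda(0)\|\ge b>0$ in each of them. Then $v=\partial_\tau\mu^0$ satisfies
\[
v=-\sum_\lambda\lambda^2(\mu^0-\lambda)\|A^0_\lambda\|^2\quad,\qquad
\partial_\tau v+\|B^0\|^2v=-2\sum_\lambda\lambda^3(\mu^0-\lambda)^2\|A^0_\lambda\|^2\le0\quad.
\]
Since $v(0)\le0$, we have $v\le0$ at all times, and the first equation then forces $\mu^0\ge k$. In the homogeneous model, only the seeded shells can therefore be amplified. For these, the concavity of $m^0$ gives $G_\lambda(\tau,u)\le G_\lambda(\tau-u,0)\le1/b$. Hence $\Amp_T[m^0]\le1/b$ \textit{for all} $T$, and the error in (\ref{compare}) grows only quadratically in time throughout the cascade.

\section{The End of the Inverse Cascade, and\\ Magnetic Fields on the Largest Scale}
\label{sec:end}

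Statement (III) does not determine the final state, because its error grows with $T$. Nor does the energy decide between the cases in (II), since axion waves may carry much more energy than separates them. We now show directly that the lowest shell cannot be emptied. By parity it suffices to consider $Q>0$.

\medskip\noindent
\textbf{(IV)} \textit{There is an absolute constant $C_0$ with the following property. Let $0<\theta\le1$ and $0<\tau_*\le\infty$. Consider a solution that obeys (\ref{units}) and has $Q(\tau)\ge(1+\theta)k$ for $0\le\tau<\tau_*$. Suppose that
\begin{equation}\label{hyp}
\sigma\ge\frac{C_0}{\theta^2k^3}\quad,\qquad
a:=\|A_k(0)\|\ge\frac{C_0}{\theta^{3/2}k^3\sigma}\quad,\qquad
\tau_1:=\frac4{\theta k^2}\log\frac{12}{ka}<\tau_*\quad.
\end{equation}
Then $\|A_k\|^2\ge\theta$ at some time in $[0,\tau_1]$, and
\begin{equation}\label{persist}
\|A_k(\tau)\|\ge\theta k/12\qquad\text{for }\tau_1\le\tau<\tau_*\quad.
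\end{equation}
On every compact interval $J\subset[\tau_1,\tau_*)$ of length $|J|\ge1$,
\begin{equation}\label{lock}
\Big|\frac1{|J|}\int_J\mu\,d\tau-k\Big|\le\frac1{k|J|}\log\frac{48}{\theta k^2}+\frac{C_0}{\theta k^2\sigma}\quad.
\end{equation}
If $U=0$, so that $\tau_*=\infty$ is allowed, then case (ii) of (II) occurs with $\lambda=k$, and (\ref{final}) holds.}
\medskip

We abbreviate
\[
\zeta=\frac1{\theta^{3/2}k^3\sigma}\quad,\qquad\kappa=\Big(1+\frac\theta4\Big)k\quad,\qquad
\omega=\frac{\theta k^2}4\quad,\qquad\Gamma=\frac3{\sqrt\theta\,k}\quad.
\]
The first two conditions in (\ref{hyp}) say that $\min(a,\sqrt\theta)\ge C_0\zeta$. In particular, $\zeta\le1/C_0$.

Let $[s,s_1]\subset[0,\tau_*)$ be an interval on which $\|A_k\|^2\le\theta$. The main step is to show that, if $C_0$ is large enough,
\begin{equation}\label{gain}
G_k(\tau,s)\ge\Gamma^{-1}e^{\omega(\tau-s)}\qquad\text{for }s\le\tau\le s_1\quad.
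\end{equation}
The reason is as follows. If the axion turns slowly while the lowest shell is weak, then the higher shells must carry the charge. But a slowly turning axion cannot sustain those shells.

Put $\Phi(\tau)=m(\tau)-\kappa\tau$, so that
\[
G_k(\tau,s)=e^{k(\Phi(\tau)-\Phi(s))}e^{\omega(\tau-s)}\quad.
\]
Let $\tau_0$ be a point where $\Phi$ attains its minimum on $[s,s_1]$, and let $M=\Phi(s)-\Phi(\tau_0)$. We must show that $e^{kM}\le\Gamma$, and we may assume that $M>0$. Then $\tau_0>s$, and hence $\mu(\tau_0)\le\kappa$. It follows that $H(\tau_0)=2(Q-\mu)\ge\frac32\theta k$. The lowest shell contributes at most $\theta k$ to $H$, and the negative shells contribute non-positively. In terms of the seminorm $|W|_+^2=\sum_{\lambda>k}\lambda\|W_\lambda\|^2$, we conclude that
\begin{equation}\label{excess}
|A(\tau_0)|_+^2\ge\theta k/2\quad.
\end{equation}

An eigenvalue $\lambda>k$ is at least $\sqrt2\,k$, so that $\lambda-\kappa\ge\lambda/10$. By the choice of $\tau_0$, we have, for all such $\lambda$ and for $s\le u\le\tau_0$,
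\begin{equation}\label{damped}
G_\lambda(\tau_0,u)=e^{\lambda(\Phi(\tau_0)-\Phi(u))-\lambda(\lambda-\kappa)(\tau_0-u)}\le e^{-\lambda^2(\tau_0-u)/10}\quad,
\end{equation}
and also $G_\lambda(\tau_0,s)\le e^{-kM}$. Thus, at the particular time $\tau_0$, all earlier errors in these shells are damped, however long the interval may be.

Let $D=A(\tau_0)-G(\tau_0,s)A(s)$. We apply (\ref{basic}) to the blocks $K/2<\lambda\le K$, $K=2k,4k,\dots$, with $h(v)=e^{-K^2v/40}$. The square bracket is at most $C(1+K)/K$, so one block contributes at most $C\sigma^{-2}k^{-3}(1+K)^2$ to $|D|_+^2$. Let $K_*$ be the first of these $K$ with $K_*\ge64/(\theta k)$. There are $\log_2(K_*/k)\le K_*^2$ blocks up to $K_*$, and the sum of $(1+K)^2$ over them is at most $CK_*^2$. The shells beyond $K_*$ contribute at most $4/K_*$, by (\ref{bounds}) and (\ref{damped}). Hence
\[
|D|_+^2\le\frac{CK_*^2}{\sigma^2k^3}+\frac4{K_*}\le\Big(C\zeta^2+\frac1{16}\Big)\theta k\le\frac{\theta k}8\quad,
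\]
if $C_0$ is large enough. Since $|A(s)|_+^2\le\|B(s)\|^2/k\le1/k$, eq.\ (\ref{excess}) and the triangle inequality give
\[
\sqrt{\theta k/2}\le e^{-kM}k^{-1/2}+\sqrt{\theta k/8}\quad.
\]
Therefore $e^{kM}\le\sqrt8/(\sqrt\theta\,k)\le\Gamma$, which proves (\ref{gain}).

Next, we consider eq.\ (\ref{mode}) for the lowest shell. We write it as $\partial_\tau Y=\gamma_kY+f$, with $Y=Y_k$. By (\ref{RS}) with $K=k$, and because $|\gamma_k|\le2k$, there is a constant $C_2$ such that
\begin{equation}\label{force}
\|R_k\|\le C_2/k\quad,\qquad\|f\|\le C_2\big(2\sigma^{-1}+\|E\|\big)\quad.
\end{equation}
We require that $C_0\ge74\,C_2$. From (\ref{gain}) and (\ref{bounds}) we get, for $s\le\tau\le s_1$,
\begin{align*}
\|G_k(\tau,s)^{-1}Y(\tau)-Y(s)\|&\le\Gamma\int_s^\tau e^{-\omega(u-s)}\|f(u)\|\,du\\
&\le\frac{\Gamma C_2}\sigma\Big(\frac2\omega+\frac1{2\sqrt\omega}\Big)
\le\frac{3\Gamma C_2}{\omega\sigma}=36\,C_2\zeta\quad.
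\end{align*}
At all times, $\|Y-A_k\|\le C_2/(k\sigma)\le3C_2\zeta/\Gamma\le C_2\zeta$. Suppose that $\|A_k(s)\|\ge C_0\zeta$. Then
\[
\|Y(\tau)\|\ge G_k(\tau,s)\big(\|A_k(s)\|-37C_2\zeta\big)\ge\frac{\|A_k(s)\|}{2\Gamma}\,e^{\omega(\tau-s)}\quad.
\]
Subtracting $3C_2\zeta/\Gamma\le\|A_k(s)\|/(4\Gamma)$, we arrive at
\begin{equation}\label{growth}
\|A_k(\tau)\|\ge\frac{\sqrt\theta\,k}{12}\,e^{\omega(\tau-s)}\|A_k(s)\|\qquad\text{for }s\le\tau\le s_1\quad.
\end{equation}

If $\|A_k\|^2$ stayed below $\theta$ on $[0,\tau_1]$, then (\ref{growth}) with $s=0$ would give $\|A_k(\tau_1)\|\ge\sqrt\theta$, a contradiction. Now let $\tau\in[\tau_1,\tau_*)$ be a time at which $\|A_k\|^2<\theta$, and let $s$ be the last earlier time at which $\|A_k\|^2=\theta$. Since $\sqrt\theta\ge C_0\zeta$, eq.\ (\ref{growth}) applies on $[s,\tau]$ and yields (\ref{persist}).

By (\ref{hyp}), $\|Y-A_k\|\le\theta k/24$. Hence $\theta k/24\le\|Y\|\le2/k$ on $[\tau_1,\tau_*)$, and there
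\[
\big|\partial_\tau\log\|Y\|-k(\mu-k)\big|\le\frac{24\,\|f\|}{\theta k}\quad.
\]
For $|J|\ge1$, eqs.\ (\ref{bounds}) and (\ref{force}) give $\int_J\|f\|\,d\tau\le3C_2|J|/\sigma$. Integrating over $J$ and dividing by $k|J|$, we obtain (\ref{lock}).

Finally, let $U=0$. By (II), $A_k$ tends to zero unless case (ii) occurs with $\lambda=k$. Since (\ref{persist}) holds for all $\tau\ge\tau_1$, this case does occur. This completes the proof of (IV).

\medskip
The limiting states are those of least energy at the given charge, as anticipated in \cite{HKY} and in analogy with Woltjer's principle \cite{Wo}. Indeed, every configuration satisfies
\[
2\En\ge\mu^2+k|H|\ge\mu^2+2k(Q-\mu)\ge k^2+2k(Q-k)\quad,
\]
with equality for these states. The only seeds excluded by (\ref{hyp}) are those whose component in the six-dimensional lowest shell lies in a ball of radius proportional to $1/\sigma$.

This power of $\sigma$ cannot be improved. Let $U=0$ and $k<Q\le\frac12$, and consider
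\[
A=\alpha(t)\,(\sin kx^3,\cos kx^3,0)\quad,\qquad E=-\dot A\quad,\qquad\dot\varphi=Q-\tfrac12k\alpha^2\quad,
\]
with $\varphi$ independent of $x$. These fields solve (\ref{faraday})--(\ref{axion}) exactly if
\[
\ddot\alpha+\sigma\dot\alpha=g(\alpha):=k(Q-k)\alpha-\tfrac12k^2\alpha^3\quad.
\]
The origin is a saddle point of this equation. On the branch of its stable manifold that enters from $\alpha>0$, the function $p(\alpha)=-\dot\alpha$ obeys $dp/d\alpha=\sigma+g(\alpha)/p$. As long as $g\ge0$, it follows that
\[
\sigma\alpha\le p\le\big(\sigma+k(Q-k)/\sigma\big)\alpha\quad.
\]
For large $\sigma$, the point of this branch with $\alpha=1/(2\sigma)$ thus provides data that satisfy (\ref{units}), with $\|A_k(0)\|=1/(2\sigma)$, whose magnetic field tends to zero. We do not claim that the powers of $k$ in (\ref{hyp}) are optimal.

We return to the scenario of \cite{FP}, in which the axion potential is negligible at high temperature and becomes a non-constant periodic function later. If $U=0$, statement (IV) says that the pump transfers all of the charge in excess of $k$ into magnetic helicity on the scale of the box, however inhomogeneous the axion is. If $U$ is not constant, eq.\ (\ref{charge}) allows us to take
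\[
\sigma\tau_*=\frac{Q(0)-(1+\theta)k}{\epsilon}\quad.
\]
For a potential so weak that $\tau_1<\tau_*$, the lowest shell is excited within the time $\sigma\tau_1$, which is of order $\sigma L^2/\theta$ up to a logarithm. It stays excited at least until the time $\sigma\tau_*$, and (\ref{lock}) controls the deviation of the time-averaged helicity from that of $2(Q-k)$. Nevertheless, by (II), every mode of the field decays in the end. Within these equations, an axion with a potential can produce a long-lived large-scale field, but not a permanent one.

Our results concern a finite box and a plasma at rest. They do not include fluid motion or the expansion of the universe, both of which matter for a comparison with observations. The convergence in (II) and (IV) is strong for $A$ and weak for $B$, and it is convergence to a sphere of force-free fields in one shell. We have not excluded that some energy escapes to arbitrarily short wave lengths, or that the field drifts slowly along this sphere.

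\end{document}
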